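\documentclass[11pt]{amsart}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\lm}{\operatorname{lm}}

\title[Integral points]{Integral points on complements of smooth hypersurfaces of every Fano degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $n \ge d \ge 3$ we give a smooth hypersurface of degree $d$ in $\PP^n$ whose complement has a Zariski dense set of $\ZZ[1/2]$-integral points. Thus the potential density conjectured for log Fano pairs occurs in each of these families. For $n \ge d+1$ the complement is dominated by an affine space, and for $n \ge d+2$ the integer solutions of the associated equation $F=1$ are not thin.
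\end{abstract}

\maketitle

\section{Introduction}

Fix integers $n \ge d \ge 3$ and consider the forms
$$A_n := x_0^{d-1}x_1 + x_1^{d-1}x_2 + \cdots + x_{n-1}^{d-1}x_n\,\, ,\qquad F_n := A_n + x_n^d\,\, .$$
The form $F_n$ is nonsingular in characteristic $0$. Indeed, the equations $x_i\partial_iF_n=0$, taken in increasing order, force every monomial of $F_n$ to vanish, so $x_n=0$. The equations $\partial_iF_n=0$, taken in decreasing order, then give $x_{n-1}=\cdots=x_0=0$. Put
$$D_n := (F_n=0) \subset \PP^n\,\, ,\qquad U_n := (F_n=1) \subset \AAA^{n+1}\,\, .$$
Then $U_n$ is a geometrically irreducible \'etale cover of $\PP^n \setminus D_n$ of degree $d$.

For a smooth hypersurface $D \subset \PP^n$ of degree $d$, the pair $(\PP^n,D)$ is log Fano exactly when $n \ge d$. Integral points on $\PP^n \setminus D$ are then conjectured to be potentially dense, see \cite{HT01} and \cite[Introduction]{CZu22}. Hassett and Tschinkel proved the analogue over function fields of complex curves \cite{HT08}. Over number fields, geometric methods have treated cubics \cite{Be95, HT01, Co19, AL25} and certain reducible divisors \cite{CZu22}. In higher degree the known results come from the circle method. It requires $n \ge (d-1)2^d$ for arbitrary nonsingular forms in Birch's theorem \cite{Bi62}, and about $d\log d$ variables for diagonal forms \cite{BW23}. Even square-root cancellation would only reach about $2d$ variables.

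This leaves the existence problem: for given $n \ge d$, is there at least one smooth $D$ for which the conjecture holds? We know of no example in the literature with $n=d\ge 4$. We solve this problem for all $n \ge d$.

\begin{theorem}\label{main1}
Let $n \ge d \ge 3$.
\begin{enumerate}
\item Let $R$ be a ring of $S$-integers of a number field with infinitely many units, for instance $\ZZ[1/2]$ or $\ZZ[\sqrt{2}]$. Then $U_n(R)$ is Zariski dense in $U_n$. In particular, the $R$-integral points of $\PP^n \setminus D_n$ are Zariski dense.
\item If $n \ge d+1$, there is a dominant morphism from an affine space to $U_n$ given by polynomials with integer coefficients. In particular, $U_n(\ZZ)$ is Zariski dense.
\item If $n \ge d+2$, then $U_n(\ZZ)$ is not thin.
\end{enumerate}
\end{theorem}

Here a subset of $X(k)$ is \emph{thin} if it lies in the union of a proper closed subset and finitely many sets $\pi_i(X_i(k))$, where $X_i$ is an integral variety and $\pi_i : X_i \to X$ is dominant and generically finite of degree at least $2$ \cite[Chapter 3]{Se92}. One says that $X$ has the \emph{Hilbert property} if $X(k)$ is not thin. Fano varieties are expected to have this property after a finite extension \cite{CZa17}, and it is known for smooth cubic hypersurfaces of dimension at least $2$ with a rational point \cite{De18}. Our construction gives examples of every degree and every Fano index at least $2$.

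\begin{theorem}\label{main2}
Let $n>d\ge 3$, and let $\ell$ be a linear form over a number field $k$ such that $X := (A_n + x_n^{d-1}\ell=0) \subset \PP^n$ is smooth. Then $X$ has the Hilbert property over $k$. This applies to $D_n$ $(\ell=x_n)$ and to the Klein hypersurface $(\ell=x_0)$.
\end{theorem}

We shall study the lines on which the polynomial $A_n(x_0,\ldots,x_{n-1},1)$ has degree one. Such a line is cut out by conditions which are linear in the \emph{monomials} of $A_n$. Recovering the coordinates from the monomials takes a root of order $(d-1)^n$, but this root only affects their common scalar factor. So these lines form a rational variety. Lines of high contact go back to unirationality constructions such as B. Segre's \cite{Se60}. The passage to monomials is Shioda's method for Delsarte surfaces \cite{Sh86}, and the use of curves with two points at infinity to produce integral points follows Beukers \cite{Be95}.

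Like the theorem of Cheltsov and Tschinkel on sextic double solids \cite{CT26}, our results concern special members of each family. We do not prove the conjecture for every smooth $D$. As for the range, the Lang--Vojta conjecture excludes (1) for any nonsingular form when $d \ge n+2$, and we do not reach the log Calabi--Yau case $d=n+1$. Statement (2) fails for every nonsingular form when $d>n$, because the logarithmic Kodaira dimension is then nonnegative. We do not know whether it holds for $d=n$.

\section{Proof of Theorem \ref{main1}}

Fix an integer $m \ge d$. Later we take $m=n$ or $m=n-1$. Varieties in this section are defined over $\QQ$, and geometric statements refer to their complex points. For $a=(a_0,\ldots,a_{m-1}) \in \AAA^m$ put $a_m:=1$ and
$$z_i := a_i^{d-1}a_{i+1}\,\, ,\qquad f(a) := A_m(a,1) = z_0+\cdots+z_{m-1}\,\, .$$
Define
$$q := (d-1)^m\,\, ,\qquad w_i := \frac{q-(-1)^{m-i}(d-1)^i}{d}\qquad (0 \le i \le m)\,\, .$$
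The $w_i$ are integers, since $d-1 \equiv -1 \pmod d$. We have $w_m=0$, $\gcd(w_0,q)=1$, and
\begin{equation}
(d-1)w_i+w_{i+1}=q\,\, ,\qquad 0<w_i<q \qquad (i<m)\,\, . \tag{I}
\end{equation}
Let the multiplicative group $\GG_{\rm m}$ act on $\AAA^m$ by $u*a := (u^{w_i}a_i)_i$. By (I),
\begin{equation}
z_i(u*a)=u^qz_i(a)\,\, ,\qquad f(u*a)=u^qf(a)\,\, . \tag{II}
\end{equation}
Let $T \subset \AAA^m$ and $T' \subset \PP^{m-1}$ be the tori where no coordinate vanishes.

\begin{lemma}\label{torus}
There is an isomorphism $T \simeq T' \times \GG_{\rm m}$ over $\QQ$ whose first component is $\rho(a) := [z_0:\cdots:z_{m-1}]$.
\end{lemma}

\begin{proof}
The homomorphism $T \to T$, $a \mapsto z$, has a triangular exponent matrix of determinant $q$. So it is surjective, with kernel $K$ of order $q$. Write ${\bf 1}=(1,\ldots,1)$. The points $\zeta*{\bf 1}$ with $\zeta^q=1$ lie in $K$ by (II), and they are distinct because $\gcd(w_0,q)=1$. Hence they exhaust $K$.

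If $a \in \ker\rho$ and $u^q=z_0(a)$, then $u^{-1}*a \in K$. Therefore $\ker\rho=\GG_{\rm m}*{\bf 1}$ is connected. It follows that the character lattice of $T'$ is a direct summand of that of $T$, of corank one. This gives the splitting.
\end{proof}

Write $f(a+tb)=\sum_{k=0}^d c_k(a,b)t^k$, so that $c_k$ is homogeneous of degree $k$ in $b$, and put
$$L := (c_2=\cdots=c_d=0) \subset \AAA^m \times \AAA^m\,\, .$$
For $a \in T$ set $\lambda_i := b_i/a_i$ and $\lambda_m:=0$. Then
$$f(a+tb)=\sum_{i=0}^{m-1} z_i(1+\lambda_it)^{d-1}(1+\lambda_{i+1}t)\,\, .$$
Hence, for $1 \le k \le d$,
\begin{equation}
c_k=\sum_{i=0}^{m-1}p_{ki}z_i\,\, ,\qquad
p_{ki} := \binom{d-1}{k}\lambda_i^k+\binom{d-1}{k-1}\lambda_i^{k-1}\lambda_{i+1}\,\, . \tag{III}
\end{equation}
Let $P(\lambda)$ be the matrix $(p_{ki})$ with rows $2 \le k \le d$, and let $P^+(\lambda)$ be the one with rows $1 \le k \le d$.

\begin{lemma}\label{minors}
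Assume $m=d$, and let $M_j$ be the minor of $P$ obtained by deleting column $j$. Then $\det P^+$ and $M_0,\ldots,M_{d-1}$ are nonzero polynomials, and the $d-1$ ratios $M_{j+1}/M_j$ are algebraically independent over $\CC$.
\end{lemma}

\begin{proof}
Use the lexicographic order with $\lambda_{d-1}>\cdots>\lambda_0$, and write $\lm$ for the leading monomial. Put $r_i:=\lambda_i/\lambda_{i+1}$ for $i \le d-2$, and $r_{d-1}:=1$. By (III), $p_{d,d-1}=0$, and every other entry is nonzero with
$$\lm(p_{ki})=r_i^{-1}\lambda_i^k\,\, .$$
In each of our determinants, the terms are indexed by the bijections $i \mapsto k(i)$ from columns to rows. A term is nonzero unless it uses $p_{d,d-1}$, and distinct nonzero terms have distinct leading monomials. So none of the determinants vanishes, and the leading monomial of each is the largest of those of its terms.

For $M_{d-1}$, the largest term assigns the rows $2,\ldots,d$ to the columns in increasing order. For $M_j$ with $j \le d-2$, it assigns row $d-1$ to column $d-1$, and the remaining rows $\kappa_0<\cdots<\kappa_{d-3}$ to the remaining columns in increasing order. Here $\kappa_j=j+2$ for $j<d-3$, and $\kappa_{d-3}=d$. Consequently
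$$\frac{\lm(M_{j+1})}{\lm(M_j)}=r_j^{\kappa_j-1}r_{j+1}\quad (0 \le j \le d-3)\,\, ,\qquad
\frac{\lm(M_{d-1})}{\lm(M_{d-2})}=r_{d-3}^{-1}r_{d-2}^{d-2}\,\, .$$
The exponent matrix of these $d-1$ monomials in $r_0,\ldots,r_{d-2}$ is block triangular, with determinant
$$(d-3)!\,\det\begin{pmatrix} d-1 & 1\\ -1 & d-2\end{pmatrix} \ne 0\,\, .$$
Thus distinct monomials in the ratios $M_{j+1}/M_j$ have distinct leading monomials. They are therefore linearly independent.
\end{proof}

We return to an arbitrary $m \ge d$. Let $\Lambda \subset \AAA^m$ be the open set where $P(\lambda)$ has rank $d-1$, and consider the open subset
$$W := \{(a,b) \in L \,\vert\, a \in T\,,\ \lambda \in \Lambda\}$$
of $L$.

\begin{proposition}\label{rational}
$W$ is a smooth, geometrically irreducible, $\QQ$-rational variety of dimension $2m-d+1$. The projection $W \to T$ is dominant, and $c_1$ is not identically zero on $W$.
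\end{proposition}

\begin{proof}
The last $d$ columns of $P$ and of $P^+$ form the matrices of Lemma \ref{minors} in the variables $\lambda_{m-d},\ldots,\lambda_{m-1}$. Hence $\Lambda$ is nonempty, and
$$E := \{(\lambda,[z]) \in \Lambda \times \PP^{m-1} \,\vert\, P(\lambda)z=0\}$$
is a Zariski locally trivial $\PP^{m-d}$-bundle over $\Lambda$. Since $P^+$ has rank $d$ for general $\lambda$, the form $\sum_i p_{1i}z_i$ does not vanish identically on $E$.

Now take $\lambda_i=0$ for $i<m-d$, and take the other $\lambda_i$ general. Then $\lambda \in \Lambda$, and the first $m-d$ columns of $P$ vanish by (III). By Cramer's rule, the kernel of $P$ contains
$$(z_0,\ldots,z_{m-d-1},M_0,-M_1,\ldots,(-1)^{d-1}M_{d-1})$$
for arbitrary $z_0,\ldots,z_{m-d-1}$. By Lemma \ref{minors}, these points are dense in $\PP^{m-1}$. So the open set $E^0 \subset E$ lying over $T'$ is nonempty and dominates $T'$. Finally, (III) and Lemma \ref{torus} give
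$$W \simeq E^0 \times_{T'} T \simeq E^0 \times \GG_{\rm m}\,\, ,$$
and all the assertions follow.
\end{proof}

\begin{lemma}\label{fibre}
If $m>d$, the general fibre of $W \to T$ is irreducible of dimension $m-d+1$.
\end{lemma}

\begin{proof}
Decompose $L$ into finitely many smooth locally closed subvarieties, and apply generic smoothness to each. We find that for general $a \in T$, and for \emph{every} $b$ with $(a,b) \in L$, the Zariski tangent space of $L$ at $(a,b)$ surjects onto the first factor $\CC^m$. Fix such a pair with $b \ne 0$, and put
$$g_j(t):=(\partial_jf)(a+tb)\qquad (0 \le j<m)\,\, .$$
The surjectivity means that for each $v \in \CC^m$ there is $v' \in \CC^m$ with
\begin{equation}
\deg\Big(\sum_j v_jg_j+t\sum_j v'_jg_j\Big) \le 1\,\, . \tag{IV}
\end{equation}
Let $V \subset \CC[t]$ be the span of $1,g_0,\ldots,g_{m-1}$. By (IV), $V$ is stable under $g \mapsto (g-g(0))/t$. This operator lowers the degree of a nonconstant polynomial by exactly one.

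We claim that some $g_j$ has degree $d-1$. Otherwise all partial derivatives of $\sum_{i \le m-2}b_i^{d-1}b_{i+1}$ vanish at $b$. Taking them in the order $j=m-1,\ldots,1$, and using $d \ge 3$, we get $b_{m-2}=\cdots=b_0=0$. Then $b_{m-1} \ne 0$, and $f(a+tb)$ is the sum of $(a_{m-1}+tb_{m-1})^{d-1}$ and a polynomial of degree at most one. This contradicts $(a,b) \in L$.

So $V$ is the space of all polynomials of degree at most $d-1$. The differential of $(c_2,\ldots,c_d)$ with respect to $b$ sends $v'$ to the coefficients of $t^2,\ldots,t^d$ in $t\sum_j v'_jg_j$, and is therefore surjective. Hence
$$(c_2(a,\cdot)=\cdots=c_d(a,\cdot)=0) \subset \PP^{m-1}$$
is a smooth complete intersection of dimension $m-d>0$. It is connected, and thus irreducible. The fibre of $W$ over $a$ is open in the affine cone over it, and is nonempty by Proposition \ref{rational}.
\end{proof}

The closure $\overline{W}$ of $W$ is an irreducible component of $L$. It is therefore preserved by the action
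\begin{equation}
(a,b) \mapsto (a+\tau b,b) \tag{V}
\end{equation}
of the additive group on $L$.

\begin{proposition}\label{lines}
Let $N:=2m-d+1$ and $s=(s_1,\ldots,s_N)$. There are $\alpha,\beta \in \QQ(s)^m$ such that
\begin{equation}
f(\alpha(s)+t\beta(s))=t \tag{VI}
\end{equation}
and such that the rational map $\varphi(s,t):=\alpha(s)+t\beta(s)$ from $\AAA^{N+1}$ to $\AAA^m$ is dominant. If $m>d$, the generic fibre of $\varphi$ is geometrically irreducible.
\end{proposition}

\begin{proof}
By Proposition \ref{rational}, we may identify $\QQ(W)$ with $\QQ(s)$ and put
$$\alpha:=a-\frac{f(a)}{c_1}\,b\,\, ,\qquad \beta:=\frac{b}{c_1}\,\, ,\qquad \tau:=\frac{t-f(a)}{c_1}\,\, .$$
Then $\alpha+t\beta=a+\tau b$, and $f(a+\tau b)=f(a)+c_1\tau=t$. By (V), the map $(a,b,t) \mapsto (a+\tau b,b,\tau)$ is a birational self-map of $\overline{W} \times \AAA^1$. Its composite with the projection to the first factor $\AAA^m$ is $\varphi$. The assertions about $\varphi$ now follow from Proposition \ref{rational} and Lemma \ref{fibre}.
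\end{proof}

Fix a nonzero $h \in \ZZ[s]$ such that $h\alpha$ and $h\beta$ lie in $\ZZ[s]^m$.

\begin{corollary}\label{units}
For $R$ as in Theorem \ref{main1}(1), the set $U_m(R)$ is Zariski dense in $U_m$.
\end{corollary}

\begin{proof}
Put
$$\psi(s,u,t):=(uh(s))*(\alpha(s)+t\beta(s))\,\, .$$
Since $w_i \ge 1$ for $i<m$, the components of $\psi$ lie in $\ZZ[s,u,t]$. The map $\psi : \AAA^{N+2} \to \AAA^m$ is dominant, because it restricts to $\varphi$ where $uh(s)=1$. By (II) and (VI),
\begin{equation}
F_m(\psi,1)=1+(uh(s))^q\,t\,\, . \tag{VII}
\end{equation}

Take any $(s,u) \in \ZZ^{N+1}$ with $\theta:=(uh(s))^q \ne 0$. The ring $R/\theta R$ is finite, so infinitely many units $\varepsilon$ of $R$ are congruent to $1$ modulo $\theta$. For each of them, $t:=(\varepsilon^d-1)/\theta$ lies in $R$, and (VII) gives
$$\varepsilon^{-1}(\psi(s,u,t),1) \in U_m(R)\,\, .$$
The pairs $(s,u)$ are dense in $\AAA^{N+1}$, and each occurs with infinitely many $t$. So the triples $(s,u,t)$ are dense in $\AAA^{N+2}$, and the points just constructed have dense image in $\PP^m$. As $U_m$ is irreducible of dimension $m$, they are dense in $U_m$.
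\end{proof}

We shall use the following standard fact (cf. \cite[\S 7]{CS87}). If $Y$ dominates $X$ with geometrically irreducible generic fibre, then the inverse image of a thin subset of $X(k)$ is thin. Indeed, for a cover $X_i \to X$ as in the definition, $k(X_i) \otimes_{k(X)} k(Y)$ is a field, of degree $[k(X_i):k(X)] \ge 2$ over $k(Y)$.

In the presence of further variables, the units of $R$ are no longer needed.

\begin{proposition}\label{polynomial}
Let $G \in \ZZ[x_m,y_1,\ldots,y_r]$. Assume that some $y^0 \in \ZZ^r$ satisfies $G(0,y^0)=0$ and $(\partial G/\partial y_1)(0,y^0) \ne 0$. Put
$$U:=(A_m(x_0,\ldots,x_m)+G(x_m,y)=0) \subset \AAA^{m+1+r}\,\, .$$
Then there is a dominant morphism $\Phi : \AAA^{N+1+r} \to U$ given by polynomials with integer coefficients. If $m>d$, then $U(\ZZ)$ is not thin.
\end{proposition}

\begin{proof}
The equation of $U$ has the form $x_1x_0^{d-1}+Q$, where $Q$ does not involve $x_0$ and is not divisible by $x_1$. So $U$ is geometrically irreducible by Eisenstein's criterion. Since $G$ involves $y_1$, the projection $U \to \AAA^{m+1}$ is dominant.

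By the formal implicit function theorem, there is $\gamma \in \QQ[\xi]^r$ with $\gamma(0)=y^0$ and $G(\xi,\gamma(\xi)) \equiv 0 \pmod{\xi^{d+1}}$. With new variables $\eta=(\eta_1,\ldots,\eta_r)$, put
$$Y(\xi,\eta):=\gamma(\xi)+\xi^{d+1}\eta\,\, ,\qquad H(\xi,\eta):=\xi^{-d}\,G(\xi,Y(\xi,\eta))\,\, .$$
Then $H$ and the components of $Y-y^0$ lie in $\xi\,\QQ[\xi,\eta]$. Let $e$ be a common denominator of their coefficients, and substitute $\xi:=e\,u\,h(s)$. All components of
$$\Phi(s,u,\eta):=(\xi\alpha-H\xi\beta,\ \xi,\ Y)$$
now lie in $\ZZ[s,u,\eta]$. By (VI),
$$A_m(\xi\alpha-H\xi\beta,\xi)=\xi^df(\alpha-H\beta)=-\xi^dH=-G(\xi,Y)\,\, ,$$
so $\Phi$ maps to $U$.

To find the generic fibre of $\Phi$, let $Z:=\{(s,t,\xi) \,\vert\, \xi h(s) \ne 0\}$ and consider
$$\Psi : Z \to \AAA^{m+1}\,\, ,\qquad \Psi(s,t,\xi):=(\xi\varphi(s,t),\xi)\,\, .$$
By Proposition \ref{lines}, the generic fibre of $\Psi$ is nonempty, and it is geometrically irreducible if $m>d$. By (VI),
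$$Z \times_{\AAA^{m+1}} U=\{(s,t,\xi,y) \,\vert\, \xi h(s) \ne 0\,,\ \xi^dt+G(\xi,y)=0\}\,\, .$$
We can eliminate $t$ and change coordinates from $(s,\xi,y)$ to $(s,u,\eta)$. This identifies the fibre product with the open set $uh(s) \ne 0$ of $\AAA^{N+1+r}$, and its second projection with $\Phi$. The complement of this open set is mapped into the proper closed subset $x_m=0$ of $U$. Since $U$ dominates $\AAA^{m+1}$, the generic fibre of $\Phi$ is obtained from that of $\Psi$ by a field extension.

Thus $\Phi$ is dominant, with geometrically irreducible generic fibre if $m>d$. In the latter case, if $U(\ZZ)$ were thin, then $\ZZ^{N+1+r}$ would be thin. This contradicts Hilbert's irreducibility theorem.
\end{proof}

Part (1) of Theorem \ref{main1} is Corollary \ref{units} with $m=n$. The remaining two parts are the following corollary.

\begin{corollary}\label{integers}
If $n \ge d+1$, then $U_n$ is dominated by an affine space through polynomials with integer coefficients. If $n \ge d+2$, then $U_n(\ZZ)$ is not thin.
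\end{corollary}

\begin{proof}
Apply Proposition \ref{polynomial} with $m=n-1$, $r=1$, $y^0=1$ and $G=x_m^{d-1}y+y^d-1$.
\end{proof}

\begin{remark}
Let $G_0(y)$ be any nonsingular integral form of degree $d$ which represents $1$. By Euler's identity, after renumbering the $y_i$, Proposition \ref{polynomial} applies to $G=x_m^d+G_0(y)-1$. So the integer solutions of $F_m(x)+G_0(y)=1$ are Zariski dense for $m \ge d$, and not thin for $m>d$. The form on the left is again nonsingular.
\end{remark}

\section{Proof of Theorem \ref{main2}}

We keep the notation of Section 2, with $m=n>d$, and work over $k$. Note that $\ell \ne 0$, because $A_n$ is singular at $[0:\cdots:0:1]$. Put
$$g(a):=f(a)+\ell(a,1)\,\, ,\qquad X^0:=(g=0) \cap T\,\, .$$
Since $X$ is smooth, $g$ is absolutely irreducible and $X^0$ is a dense open subset of $X$.

By Lemma \ref{fibre}, there is a dense open set $T^0 \subset T$ over which all geometric fibres of $W \to T$ are irreducible of dimension $n-d+1$. By (II), $W$ is stable under $(a,b) \mapsto (u*a,u*b)$. Replacing $T^0$ by the union of its translates, we may assume that it is stable under $\GG_{\rm m}$. Let $W_X \subset W$ be the reduced inverse image of $X^0 \cap T^0$.

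\begin{lemma}\label{restrict}
$W_X$ is geometrically irreducible of dimension $\dim W-1$. It dominates $X$ with geometrically irreducible generic fibre.
\end{lemma}

\begin{proof}
By (I), the polynomial $g$ has monomials of weight $q$ and monomials of smaller weight. So the irreducible hypersurface $X^0$ is not stable under $\GG_{\rm m}$, and $\GG_{\rm m}*X^0$ is dense in $T$. Hence $X^0$ meets $T^0$.

Now $W_X$ is a nonempty hypersurface in an open subset of $W$, so it has pure dimension $2n-d$. Its fibres over $X^0 \cap T^0$ have dimension $n-d+1$, and $\dim X=n-1$. Thus every geometric component of $W_X$ dominates $X$ and contains the general fibre, which is irreducible. So there is only one component.
\end{proof}

\begin{proposition}\label{stable}
$W_X \times \AAA^1$ is $k$-rational.
\end{proposition}

\begin{proof}
On $\overline{W}$ we have
\begin{equation}
g(a+tb)=g(a)+t\,\delta(a,b)\,\, ,\qquad \delta:=c_1+\ell(b,0)\,\, , \tag{VIII}
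\end{equation}
and $\delta$ is invariant under (V).

Suppose that $\delta$ vanishes identically on $W_X$. Then (VIII) gives a family of lines of $X$ of dimension $n-d$ through a general point. However, in characteristic $0$ the lines through a general point of $X$ are free \cite[II.3.11]{Ko96}. Their anticanonical degree is $n+1-d$, so they form a family of dimension $n-d-1$. This is a contradiction.

Consider the morphism
$$W_X \times \AAA^1 \to \overline{W}\,\, ,\qquad (a,b,t) \mapsto (a+tb,b)\,\, .$$
It is injective where $\delta \ne 0$, because by (VIII) the parameter $t$ is the value of $g/\delta$ at the image point. The source and the target are irreducible of the same dimension, so the morphism is birational. We conclude by Proposition \ref{rational}.
\end{proof}

Theorem \ref{main2} is now immediate.

\begin{corollary}
$X(k)$ is not thin.
\end{corollary}

\begin{proof}
By Lemma \ref{restrict} and Proposition \ref{stable}, a dense open subset of an affine space over $k$ dominates $X$ with geometrically irreducible generic fibre. If $X(k)$ were thin, the set of $k$-points of this open subset would be thin, contrary to Hilbert's irreducibility theorem.
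\end{proof}

\begin{thebibliography}{CZu22}

\bibitem[AL25]{AL25} J. Alessandr\`i, D. Loughran, \emph{Fermat near misses and the integral Hilbert Property}, arXiv:2511.17456.

\bibitem[Be95]{Be95} F. Beukers, \emph{Ternary form equations}, J. Number Theory \textbf{54} (1995), 113--133.

\bibitem[Bi62]{Bi62} B. J. Birch, \emph{Forms in many variables}, Proc. Roy. Soc. London Ser. A \textbf{265} (1962), 245--263.

\bibitem[BW23]{BW23} J. Br\"udern, T. D. Wooley, \emph{On Waring's problem for larger powers}, J. Reine Angew. Math. \textbf{805} (2023), 115--142.

\bibitem[CT26]{CT26} I. Cheltsov, Yu. Tschinkel, \emph{Potential density of rational points on sextic double solids}, arXiv:2610.07479.

\bibitem[Co19]{Co19} S. Coccia, \emph{The Hilbert Property for integral points of affine smooth cubic surfaces}, J. Number Theory \textbf{200} (2019), 353--379.

\bibitem[CS87]{CS87} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, \emph{Principal homogeneous spaces under flasque tori: applications}, J. Algebra \textbf{106} (1987), 148--205.

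\bibitem[CZa17]{CZa17} P. Corvaja, U. Zannier, \emph{On the Hilbert property and the fundamental group of algebraic varieties}, Math. Z. \textbf{286} (2017), 579--602.

\bibitem[CZu22]{CZu22} P. Corvaja, F. Zucconi, \emph{On integral points of some Fano threefolds and their Hilbert schemes of lines and conics}, arXiv:2211.03397.

\bibitem[De18]{De18} J. L. Demeio, \emph{Elliptic fibrations and Hilbert Property}, arXiv:1808.09808.

\bibitem[HT01]{HT01} B. Hassett, Yu. Tschinkel, \emph{Density of integral points on algebraic varieties}, in: Rational points on algebraic varieties, Progr. Math. \textbf{199}, Birkh\"auser, 2001, 169--197.

\bibitem[HT08]{HT08} B. Hassett, Yu. Tschinkel, \emph{Log Fano varieties over function fields of curves}, Invent. Math. \textbf{173} (2008), 7--21.

\bibitem[Ko96]{Ko96} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Se60]{Se60} B. Segre, \emph{Variazione continua ed omotopia in geometria algebrica}, Ann. Mat. Pura Appl. (4) \textbf{50} (1960), 1--186.

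\bibitem[Se92]{Se92} J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.

\bibitem[Sh86]{Sh86} T. Shioda, \emph{An explicit algorithm for computing the Picard number of certain algebraic surfaces}, Amer. J. Math. \textbf{108} (1986), 415--432.

\end{thebibliography}

\end{document}
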